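\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem{qst}{\bf Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\Phyb}{\PP^k_{\mathrm{hyb}}}
\newcommand{\Pan}{\PP^{k,\mathrm{an}}_K}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lyap}{Lyap}
\DeclareMathOperator{\ord}{ord}

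\begin{document}

\title[Degeneration of equilibrium measures via resultants]
{Degeneration of equilibrium measures in the hybrid space via resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in every dimension, of Favre's theorem that the
measures of maximal entropy of a meromorphic family of endomorphisms of the
projective space converge in the hybrid space to the non-Archimedean
equilibrium measure. The complex and the non-Archimedean fibers are compared
through the product formula for a resultant. The proof uses neither resolution
of singularities nor non-Archimedean potential theory. It also gives Favre's
asymptotic formula for the Lyapunov exponent.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The purpose of this paper is to give an elementary proof of a theorem of
C.~Favre~\cite{Fa} on degenerating complex dynamical systems.

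Fix integers $k\ge1$ and $d\ge2$. A \emph{meromorphic family} of endomorphisms
of degree $d$ of $\PP^k_\C$ is a family $R_t=[F_{0,t}:\dots:F_{k,t}]$, where
$F_0,\dots,F_k$ are forms of degree $d$ in $z_0,\dots,z_k$ whose coefficients
are holomorphic on the punctured unit disk $\D^*$ and meromorphic at $0$, and
which have no common zero in $\PP^k_\C$ for any $t\in\D^*$. Fix also
$r\in(0,1)$, and give $K=\C((t))$ the norm $|f|_r=r^{\ord_0(f)}$. The resultant
of the $F_j$ is a non-zero element of $K$, so the same forms define an
endomorphism $\cR$ of the Berkovich space $\Pan$.

Let $\om$ be the Fubini--Study form and $x_G\in\Pan$ the Gauss point. For
$n\ge0$ consider the probability measures
\[
\mu_{n,t}=\frac1{d^{kn}}\,(R_t^n)^*\om^k \quad (t\ne0),
\qquad\qquad
\mu_{n,0}=\frac1{d^{kn}}\,(\cR^n)^*\delta_{x_G}.
\]
As $n\to\infty$, the first sequence converges to the measure of maximal entropy
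$\mu_t$ of $R_t$, see~\cite{Si,BD2}. The second converges to the Chambert-Loir
measure $\mu_\cR$, see~\cite{CL1} and \S\ref{sec:gauss} below.

The hybrid space $\Phyb$ of Berkovich~\cite{Be} and
Boucksom--Jonsson~\cite{BJ} is a compact space fibered over the disk
$\{|t|\le r\}$. Its fiber over $0$ is $\Pan$, and its fiber over $t\ne0$ is the
image of an embedding $\psi(\cdot,t)$ of $\PP^k_\C$. The following is the main
result of~\cite{Fa}, where it is Theorem~B.

\begin{Theorem}[Favre]\label{thm:main}
For every $r\in(0,1)$ and every meromorphic family of endomorphisms of degree
$d\ge2$ of $\PP^k_\C$, the measures $\psi(\cdot,t)_*\mu_t$ converge weakly to
$\mu_\cR$ in $\Phyb$ as $t\to0$.
\end{Theorem}

Favre approximates $\mu_t$ by Monge--Amp\`ere measures attached to the iterates
$R_t^n$. Most of the work lies in finding the limit of each approximation as
$t\to0$. For this he passes to a model with simple normal crossings by
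Hironaka's theorem, takes a limit there using Bedford--Taylor theory, controls
the mass near the singular locus of the central fiber, and matches the masses
of the components with intersection numbers. Non-Archimedean pluripotential
theory~\cite{CLT,BFJ} is then used to let $n\to\infty$. The later treatment by
L.~Pille-Schneider~\cite{PS} builds on Favre's results, and the notes of
S.~Boucksom~\cite[\S6]{Bo} also study hybrid convergence on normal crossing
models.

Other proofs are known when $k=1$. J.~Poineau~\cite{Po} treats much more general
bases. He pulls back a continuous family of measures by the iterates, using the
theory of finite morphisms of analytic spaces over a Banach ring, and concludes
by potential theory on the Berkovich line. Favre and C.~Gong~\cite{FG} follow a
similar route for degenerating sequences. Y.~Okuyama~\cite{Ok} has recently
shown that the case $k=1$ is equivalent to a theorem of L.~DeMarco and
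X.~Faber~\cite{DF}.

\smallskip

We replace the geometry by one identity. The test functions are of the form
$\log\max_i|P_i|-m\log\max_j|z_j|$, where the $P_i$ are forms of degree $m$.
Introduce new variables $a_i$. Up to a factor that cancels out, the product
\[
\prod_{R^n(x)=w}\Big(\sum_i a_iP_i(x)\Big)
\]
is a resultant, hence a polynomial in $(a,w)$ whose coefficients are
meromorphic in $t$. The size of its largest coefficient computes the integral
of the test function against $\mu_{n,t}$. This holds exactly for $t=0$, by
Gauss's lemma, and up to a bounded error for $t\ne0$, by Mahler's inequality.
The convergence $\mu_{n,t}\to\mu_{n,0}$ then comes down to the estimate
$\log|f(t)|=\ord_0(f)\log|t|+O(1)$ for a meromorphic function $f$. An
integration by parts against smooth forms on $\PP^k_\C$ lets us exchange the
limits in $n$ and in $t$. The corresponding estimate on $\Pan$ follows by
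letting $t\to0$.

The identity does not require the $P_i$ to be without common zeros. We may
therefore apply it to the Jacobian, and we recover~\cite[Theorem~C]{Fa} as
well. Here $\Lyap$ denotes the sum of the Lyapunov exponents, see
\S\ref{sec:lyap}.

\begin{Theorem}[Favre]\label{thm:lyap}
In the setting of Theorem~\ref{thm:main}, the number $\Lyap(\cR)$ is finite and
non-negative, and as $t\to0$ we have
\[
\Lyap(R_t)=\frac{\Lyap(\cR)}{|\log r|}\,\log|t|^{-1}+o\big(\log|t|^{-1}\big).
\]
\end{Theorem}

Several ingredients are borrowed. The test functions, the lattice argument for
their density, and the exchange of limits by integration by parts come
from~\cite{Fa}; we prove the versions we need. Working directly with pull-backs
of a fixed measure is the strategy of~\cite{Po}. P.~Ingram~\cite{In} expresses
the push-forward of a \emph{single} form by a resultant and studies its Mahler
measure and Gauss norm. With D.~Jaramillo-Martinez and J.~Mello~\cite{IJM} he
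uses this to sharpen the error term in Theorem~\ref{thm:lyap} for families over
$\PP^1$ defined over a number field. The variables $a_i$ are those of the
classical $u$-resultant, and taking Mahler measures in such variables is
familiar in the theory of heights, see~\cite{Ph,CL2}. Our contribution is the
observation that with these variables the resultant reaches a dense set of test
functions, so that it identifies the limit measure in any dimension.

Favre also proves convergence results for Monge--Amp\`ere measures on arbitrary
polarized families. We neither use nor reprove them.

\bigskip

\noindent{\bf Notation}.
For a polynomial $N$ over a valued field, $\|N\|$ is the largest absolute value
of its coefficients. A subscript $t$ means that coefficients are evaluated at
$t$. The Euclidean norm on $\C^{k+1}$ is $\|\cdot\|_2$, and $dd^c$ is
normalized so that $\om=dd^c\log\|z\|_2$ satisfies $\int\om^k=1$. We identify
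$w\in\C^k$ with $[1:w]\in\PP^k_\C$. The Haar probability measure on the unit
torus of $\C^s$ is denoted by $\lambda$, for any $s$. For $0<|t|\le r$ we set
\[
\eta(t)=\frac{\log r}{\log|t|}\in(0,1].
\]

\section{Test functions on the hybrid space}

In this section we recall the definition of the hybrid space and describe an
explicit dense family of continuous functions on it.

\subsection{The hybrid projective space}

Let $A_r\subset K$ be the Banach ring of series $f=\sum c_nt^n$ such that
\[
\|f\|_{\mathrm{hyb}}=\sum_{c_n\ne0}\max\{1,|c_n|\}\,r^n<\infty.
\]
Its elements converge for $0<|t|\le r$, and it contains the coefficients of the
$F_j$. The space $\Phyb$ is the Berkovich analytification of $\PP^k_{A_r}$. It
is covered by open charts $U_0,\dots,U_k$, where $U_j$ is the set of
multiplicative semi-norms on $A_r[z_0/z_j,\dots,z_k/z_j]$ that are bounded by
$\|\cdot\|_{\mathrm{hyb}}$ on $A_r$, with the topology of pointwise
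convergence.

We use only the basic description of this space, see~\cite[Appendix~A]{BJ}. It
is compact and Hausdorff. It is the disjoint union of $\Pan$ and of the images
of the embeddings $\psi(\cdot,t)\colon\PP^k_\C\to\Phyb$, $0<|t|\le r$, which
are given in each chart by
\[
|f(\psi(z,t))|=|f_t(z)|^{\eta(t)}.
\]
From now on we omit $\psi$, and view all our measures as Radon measures on
$\Phyb$.

\subsection{Model functions}

A \emph{system} of degree $m\ge1$ is a finite family $P=(P_0,\dots,P_l)$ of
forms of degree $m$ in $A_r[z_0,\dots,z_k]$, not all zero. We attach to it the
function
\[
\Phi_P=\log\frac{\max_i|P_i|}{\max_j|z_j|^m}\colon\ \Phyb\longrightarrow[-\infty,+\infty).
\]
On $U_j$ this is read after dividing all forms by $z_j^m$. Hence $\Phi_P$ is
continuous by the definition of the topology, and it is bounded above by
compactness. On the fiber over $t\ne0$ we have
\[
\Phi_P=\eta(t)\,\varphi_{P,t},\qquad\text{where}\quad
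\varphi_{P,t}(z)=\log\frac{\max_i|P_{i,t}(z)|}{\max_j|z_j|^m}
\]
is computed with the usual absolute value on $\C$.

\begin{definition}
A model function is a function $\Phi_P$ that is finite everywhere.
\end{definition}

Model functions are bounded. For example, $F=(F_0,\dots,F_k)$ defines a model
function $\Phi_F$, because the $F_j$ have no common zero on any fiber.

The system of products $(P_iQ_j)_{i,j}$ defines $\Phi_P+\Phi_Q$. Taking
$Q=(z_0,\dots,z_k)$, we can raise the degree of $P$ without changing $\Phi_P$.
The union of two systems of the same degree defines $\max\{\Phi_P,\Phi_Q\}$.
Model functions are therefore stable under sums and maxima. For $L\in\Z$, the
system $(t^Lz_j^m)_j$ defines the constant $L\log r$. In particular, for any
system $P$ the truncation
\begin{equation}\label{eq:trunc}
\max\{\Phi_P,\,L\log r\}
\end{equation}
is a model function defined by a system of \emph{the same degree} as $P$. It
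decreases to $\Phi_P$ as $L\to+\infty$.

\begin{proposition}\label{prop:dense}
Model functions span a dense subspace of $C^0(\Phyb)$.
\end{proposition}

\begin{proof}
The functions $(\Phi-\Phi')/q$, with $\Phi,\Phi'$ model functions and $q$ a
positive integer, form a $\Q$-vector space containing $\log r$. It is stable
under maxima, because
\[
\max\{\Phi_1-\Phi_1',\,\Phi_2-\Phi_2'\}
=\max\{\Phi_1+\Phi_2',\,\Phi_2+\Phi_1'\}-(\Phi_1'+\Phi_2').
\]
Its closure is thus a real vector lattice containing the constants. By the
Stone--Weierstrass theorem it remains to separate points.

Suppose that all model functions agree at $x$ and $y$. By~\eqref{eq:trunc}, so
do all the functions $\Phi_P$. Since $U_j=\{\Phi_{z_j}>-\infty\}$, the two
points lie in a common chart $U_j$. Every non-zero element of the ring of this
chart can be written $H/z_j^m$ for a form $H$ of degree $m\ge1$, and
$\log|H/z_j^m|=\Phi_H-m\Phi_{z_j}$. So $x$ and $y$ are the same semi-norm.
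\end{proof}

\section{Degeneration of pull-back measures}

In this section $n$ is fixed, and $D=d^{kn}$ is the topological degree of the
$n$-th iterate. Our goal is the following statement, which is the heart of the
paper.

\begin{theorem}\label{thm:level}
For every system $P$, the integral $\int\Phi_P\,d\mu_{n,0}$ is finite, and
\[
\lim_{t\to0}\int\Phi_P\,d\mu_{n,t}=\int\Phi_P\,d\mu_{n,0}.
\]
\end{theorem}

\subsection{Preimages of the Gauss point}\label{sec:gauss}

Gauss's lemma states that $\|\cdot\|$ is multiplicative on polynomials over a
non-Archimedean field. It thus defines an absolute value on
$K(w_1,\dots,w_k)$. Let $\Omega$ be an algebraic closure of the completion of
this field, with its unique extended absolute value.

Each point of $\PP^k(\Omega)$ determines a point of $\Pan$ by evaluation, and
$[1:w]$ determines $x_G$. Let $x_1,\dots,x_D\in\PP^k(\Omega)$ be the preimages
of $[1:w]$ under $\cR^n$. Their images in $\Pan$ are the preimages of $x_G$,
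each repeated according to its local degree. In other words,
\begin{equation}\label{eq:pullback}
\mu_{n,0}=\frac1D\sum_{\nu=1}^D\delta_{x_\nu}.
\end{equation}
No non-zero form with coefficients in $K$ vanishes at any $x_\nu$, since
$w_1,\dots,w_k$ are algebraically independent over $K$.

\begin{remark}
One may also define $(\cR^n)^*\delta_{x_G}$ as the measure that
Chambert-Loir~\cite{CL1} attaches to the pull-back by $\cR^n$ of the standard
metric on $\cO(1)$. The two definitions agree. Indeed, this metric comes from
the pull-back $\mathcal L$ of $\cO(1)$ to the normalization of
$\PP^k_{\C[[t]]}$ in the extension of function fields given by $\cR^n$. The
components $E$ of the special fiber correspond to the extensions $x_E$ of the
Gauss norm. By definition, the mass of $x_E$ is the multiplicity of $E$ times
the degree of $\mathcal L$ on $E$. This is the ramification index times the
residue degree, which is the local degree at $x_E$.
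\end{remark}

\subsection{Resultants and Mahler measures}

We use two classical facts.

\smallskip
\noindent\emph{Poisson's formula} \cite[Ch.~3, Theorem~3.4, and Ch.~4,
\S2]{CLO}. The resultant $\Res$ of $k+1$ forms of given degrees in
$z_0,\dots,z_k$ is a polynomial over $\Z$ in their coefficients. Let
$G_1,\dots,G_k$ be forms over an algebraically closed field with no common zero
on the hyperplane $\{z_0=0\}$ of $\PP^k$. Let $x_\nu$ be their common zeros,
listed with multiplicity and normalized by $z_0=1$. Then for each $m\ge1$ there
is a constant $c\ne0$ such that
\begin{equation}\label{eq:poisson}
\Res(G_1,\dots,G_k,H)=c\prod_\nu H(x_\nu)
\qquad\text{for all forms $H$ of degree $m$.}
\end{equation}

\noindent\emph{Mahler's inequality} \cite{Ma}. A non-zero complex polynomial
$N$ of degree at most $e$ in $s$ variables satisfies
\begin{equation}\label{eq:mahler}
\Big|\int\log|N|\,d\lambda-\log\|N\|\Big|\le se\log2.
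\end{equation}

We also need~\eqref{eq:mahler} with $k$ of the variables integrated against
$\om^k$.

\begin{lemma}\label{lem:mahler}
For any non-zero $N\in\C[a_0,\dots,a_l,w_1,\dots,w_k]$ we have
\[
\iint\log|N(a,w)|\,d\lambda(a)\,\om^k(w)=\log\|N\|+O(1),
\]
where the error is bounded in terms of $k$, $l$ and an upper bound for
$\deg N$.
\end{lemma}

\begin{proof}
For $w\in(\C^*)^k$ put $N^w(a,u)=N(a,w_1u_1,\dots,w_ku_k)$. Since $\om^k$ is
invariant under the unit torus, the left hand side equals
$\int\big(\int\log|N^w|\,d\lambda\big)\,\om^k(w)$. Apply~\eqref{eq:mahler} to
$N^w$, and note that $\log\|N^w\|$ differs from $\log\|N\|$ by at most
$\deg N\cdot\sum_j\big|\log|w_j|\big|$, which is $\om^k$-integrable.
\end{proof}

\subsection{Comparison of the two integrals}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Let $m$ be the degree of $P$ and set $Q=(z_0^m,\dots,z_k^m)$, so that
$\Phi_P=\log(\max_i|P_i|/\max_i|Q_i|)$. Write $F^{(n)}_0,\dots,F^{(n)}_k$ for
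the components of the $n$-th iterate of $F$. The preimage of $[1:w]$ is cut out
by the forms $G_j=F^{(n)}_j-w_jF^{(n)}_0$, $1\le j\le k$. Define
\[
N_P(a,w)=\Res\Big(G_1,\dots,G_k,\sum_ia_iP_i\Big)\in A_r[a,w],
\]
and define $N_Q$ in the same way. Whenever no preimage $x_\nu$ of $[1:w]$ lies
on $\{z_0=0\}$, formula~\eqref{eq:poisson} gives the identities of polynomials
in $a$
\begin{equation}\label{eq:key}
N_P(a,w)=c\prod_{\nu=1}^D\Big(\sum_ia_iP_i(x_\nu)\Big),\qquad
N_Q(a,w)=c\prod_{\nu=1}^D\Big(\sum_ia_iQ_i(x_\nu)\Big),
\end{equation}
with the same $c\ne0$. We read them first over $\Omega$, then over $\C$.

\smallskip
Over $\Omega$, take $w$ and $x_1,\dots,x_D$ as in \S\ref{sec:gauss}. By the
choice of the absolute value on $\Omega$, the norm of $N_P$ as an element of
$\Omega[a]$ equals its norm as an element of $K[a,w]$. Gauss's lemma gives
\[
\|N_P\|=|c|\prod_\nu\max_i|P_i(x_\nu)|\ne0,
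\]
and likewise for $Q$. Dividing and using~\eqref{eq:pullback}, we get
\begin{equation}\label{eq:NA}
D\int\Phi_P\,d\mu_{n,0}=\log\|N_P\|-\log\|N_Q\|.
\end{equation}
In particular this integral is finite.

\smallskip
Over $\C$, take $t\ne0$ so small that $N_{P,t}$ and $N_{Q,t}$ are non-zero. The
resultant commutes with evaluation at $t$, so~\eqref{eq:key} holds for
$N_{P,t}$, $N_{Q,t}$ and all $w\in\C^k$ outside the hypersurface
$R_t^n(\{z_0=0\})$. For almost every $w$ all the linear factors are non-zero.
Applying~\eqref{eq:mahler} to each of them, we find
\[
\int\log|N_{P,t}(a,w)|\,d\lambda(a)-\int\log|N_{Q,t}(a,w)|\,d\lambda(a)
=\sum_{R_t^n(x)=w}\varphi_{P,t}(x)+O(1),
\]
with an error bounded independently of $t$ and $w$. Now integrate against
$\om^k(w)$. The change of variables formula and Lemma~\ref{lem:mahler} give
\begin{equation}\label{eq:complex}
D\int\varphi_{P,t}\,d\mu_{n,t}=\log\|N_{P,t}\|-\log\|N_{Q,t}\|+O(1),
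\end{equation}
with an error bounded independently of $t$.

\smallskip
As $t\to0$ we have $\eta(t)\to0$, and
$\eta(t)\log|f(t)|\to\ord_0(f)\log r=\log|f|_r$ for every non-zero $f\in A_r$.
Apply this to the finitely many non-zero coefficients of $N_P$ and $N_Q$. It
shows that~\eqref{eq:complex}, multiplied by $\eta(t)$, tends
to~\eqref{eq:NA}.
\end{proof}

\section{Degeneration of equilibrium measures}

We now let $n$ tend to infinity, and prove the two theorems of the
introduction.

\subsection{A uniform estimate}

\begin{proposition}\label{prop:uniform}
There is a constant $C$, depending only on $F$ and $r$, such that for every
model function $\Phi_P$ defined by a system of degree $m$, we have
\begin{equation}\label{eq:uniform}
\Big|\int\Phi_P\,d\mu_{n+1,t}-\int\Phi_P\,d\mu_{n,t}\Big|\le\frac{Cm}{d^n}
\end{equation}
for all $n\ge0$ and all $|t|\le r$, including $t=0$.
\end{proposition}

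\begin{proof}
By Theorem~\ref{thm:level} it is enough to treat $t\ne0$. The smooth function
$g_t=\log(\|F_t(z)\|_2/\|z\|_2^d)$ satisfies $R_t^*\om=d\cdot\om+dd^cg_t$. It
differs from $\varphi_{F,t}$ by at most $d\log(k+1)$, so
\[
\eta(t)\sup|g_t|\le C_0:=\sup|\Phi_F|+d\log(k+1).
\]
The forms $\om_n=d^{-n}(R_t^n)^*\om$ are smooth, closed, semi-positive and
cohomologous to $\om$. Moreover $\om_{n+1}-\om_n=dd^ch$, where
$h=d^{-n-1}g_t\circ R_t^n$. Therefore
\[
\mu_{n+1,t}-\mu_{n,t}=\om_{n+1}^k-\om_n^k=dd^c(hS),\qquad\text{with}\quad
S=\sum_{j=0}^{k-1}\om_{n+1}^j\wedge\om_n^{k-1-j}.
\]
On the other hand $dd^c\varphi_{P,t}=T^+-T^-$, where
$T^+=dd^c\log\max_i|P_{i,t}|$ and $T^-=m\,dd^c\log\max_j|z_j|$ are positive
closed currents cohomologous to $m\om$. Their products with the smooth form $S$
are positive measures of mass $km$. It follows that
\[
\Big|\int\varphi_{P,t}\,dd^c(hS)\Big|
=\Big|\int h\,(T^+-T^-)\wedge S\Big|\le2km\sup|h|.
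\]
Multiplying by $\eta(t)$ gives~\eqref{eq:uniform} with $C=2kC_0/d$.
\end{proof}

\subsection{Convergence of the measures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mu_0=\mu_\cR$, so that $\mu_{n,t}\to\mu_t$ for every $|t|\le r$. Let
$\Phi_P$ be a model function, with $P$ of degree $m$.
Summing~\eqref{eq:uniform}, we get
\begin{equation}\label{eq:rate}
\Big|\int\Phi_P\,d\mu_t-\int\Phi_P\,d\mu_{n,t}\Big|\le\frac{2Cm}{d^n}
\qquad\text{for all }n\ge0\text{ and }|t|\le r.
\end{equation}
Together with Theorem~\ref{thm:level}, this gives
\begin{equation}\label{eq:limsup}
\limsup_{t\to0}\Big|\int\Phi_P\,d\mu_t-\int\Phi_P\,d\mu_0\Big|\le\frac{4Cm}{d^n}
\end{equation}
for every $n$, so the left hand side is zero. Since the $\mu_t$ are probability
measures, Proposition~\ref{prop:dense} extends the convergence to every
continuous function on $\Phyb$.
\end{proof}

\begin{remark}
The existence of $\mu_\cR=\lim_n\mu_{n,0}$ need not be known in advance. It
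follows from Propositions~\ref{prop:dense} and~\ref{prop:uniform} and the Riesz
representation theorem.
\end{remark}

\subsection{Singular test functions and Lyapunov exponents}\label{sec:lyap}

The bound~\eqref{eq:rate} depends on $P$ only through its degree. This lets us
allow logarithmic poles.

\begin{theorem}\label{thm:singular}
For every system $P$, the function $\Phi_P$ is $\mu_\cR$-integrable, and
$\int\Phi_P\,d\mu_t\to\int\Phi_P\,d\mu_\cR$ as $t\to0$.
\end{theorem}

\begin{proof}
Fix $n$. By Theorem~\ref{thm:level}, the integral $\int\Phi_P\,d\mu_{n,t}$ is
finite for all small $t$, including $t=0$. For such $t$, apply~\eqref{eq:rate}
to the truncations~\eqref{eq:trunc} and let $L\to+\infty$. By monotone
convergence, $\Phi_P$ is $\mu_t$-integrable and satisfies~\eqref{eq:rate}.
Hence~\eqref{eq:limsup} holds for every $n$, as before.
\end{proof}

The Jacobian $J=\det(\partial F_i/\partial z_j)$ is a form of degree
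$(k+1)(d-1)$. For the Fubini--Study metric we have
\begin{equation}\label{eq:jac}
\|\det dR_t\|(z)=\frac{|J_t(z)|}{|d|}\,
\Big(\frac{\|z\|_2}{\|F_t(z)\|_2}\Big)^{k+1}.
\end{equation}
Indeed, after unitary changes of coordinates at the source and at the target,
we may assume that $z=(1,0,\dots,0)$ and $F_t(z)=\alpha z$. Euler's identity
then gives $J_t(z)=d\,\alpha\det B$ with
$B=(\partial F_{i,t}/\partial z_j)_{i,j\ge1}$, and the differential of $R_t$ at
$z$ is $B/\alpha$. In particular $J\ne0$, since $R_t$ is surjective.

The function $\|\det d\cR\|$ on $\Pan$ is given by the same formula with
maximum norms in place of Euclidean ones. There $|d|_r=1$. The sums of the
Lyapunov exponents are
\[
\Lyap(R_t)=\int\log\|\det dR_t\|\,d\mu_t,\qquad
\Lyap(\cR)=\int\log\|\det d\cR\|\,d\mu_\cR.
\]

\begin{proof}[Proof of Theorem~\ref{thm:lyap}]
On $\Pan$ we have $\log\|\det d\cR\|=\Phi_J-(k+1)\Phi_F$. By~\eqref{eq:jac} we
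also have $\log\|\det dR_t\|=\varphi_{J,t}-(k+1)\varphi_{F,t}+O(1)$, uniformly
in $z$ and $t$. Theorem~\ref{thm:singular} shows that $\Lyap(\cR)$ is finite
and that
\[
\eta(t)\Lyap(R_t)=\int\big(\Phi_J-(k+1)\Phi_F\big)\,d\mu_t+O(\eta(t))
\longrightarrow\Lyap(\cR).
\]
This is the required formula, since $\eta(t)=|\log r|/\log|t|^{-1}$. Finally
$\Lyap(R_t)\ge\frac k2\log d$ by~\cite{BD1}, so $\Lyap(\cR)\ge0$.
\end{proof}

\section{Questions}

The estimate~\eqref{eq:rate} is explicit. Theorem~\ref{thm:level} is not,
because we have not controlled the speed at which $\eta(t)\log\|N_{P,t}\|$
converges as $n$ grows. Estimates of this kind are proved in~\cite{IJM} for a
single form over a number field.

\begin{qst}
For which meromorphic families is there an $\epsilon>0$ such that
\[
\int\Phi\,d\mu_t-\int\Phi\,d\mu_\cR=O\big(\eta(t)^\epsilon\big)
\]
for every model function $\Phi$?
\end{qst}

\end{document}
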